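# The Kontsevich Class of R-Matrix and Twist \*-Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watts showed that the \*-product of open strings in a constant $B$-field is defined by an R-matrix. We extend this to every Poisson structure induced by a triangular classical r-matrix, for which the string product is Kontsevich's. More generally, we determine the Kontsevich class of the \*-product induced by any Drinfeld twist through any Lie algebra action on any manifold. It is the image of a formal r-matrix that depends on the twist alone. Nothing is assumed about the rank of the Poisson structure, the orbits, or invariant connections. We deduce a characterization of twist \*-products up to equivalence and an exact criterion for the existence of traces.

## 1 Introduction

Open strings ending on a D-brane with a constant $B$-field multiply functions by the Moyal product [1]. Watts [2] observed that this is an instance of the product

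$$f*g=f_{(1)}g_{(1)}\langle R_{21},f_{(2)}\otimes g_{(2)}\rangle \tag{1.1}$$

attached to a quasitriangular Hopf algebra, with $R$ the exponential of a constant bivector. Oeckl [3] gave the corresponding description by a Drinfeld twist.

Each side of this identification has a generalization. A twist of an enveloping algebra deforms the functions on any manifold on which the Lie algebra acts [4, 5]. The topological open string in an arbitrary Poisson background gives Kontsevich's product [6, 7]. Both constructions apply when the Poisson bivector is induced by a classical r-matrix, as it is in Yang–Baxter deformed backgrounds [8, 9]. They agree to first order, but a Poisson structure usually has many inequivalent quantizations. The question is whether they agree to all orders.

Esposito and de Kleijn [10, §4.4] set the two constructions side by side and left their comparison open. The answer is known in special cases. Schnitzer [11], using work of Dito [12], treated a symplectic Lie group acting on itself. Lindberg and Pym [13, Theorem 6.9] treated invariant Poisson structures on algebraic tori by Hodge theory. We settle the general case.

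**Theorem.** *Let $\mathfrak g$ be a Lie algebra over $k=\mathbb R$ or $\mathbb C$. There is a bijection $F\mapsto r_F$, natural in $\mathfrak g$, from equivalence classes of twists to equivalence classes of formal r-matrices, with the following properties.*

*(a) For every manifold $M$ and every homomorphism $\rho:\mathfrak g\to{\rm Vect}(M)$, the product $*_F$ induced by $F$ has Kontsevich class $\rho(r_F)$.*

*(b) If $\mathfrak g={\rm Lie}(G)\otimes k$, then $r_F$ is the invariant Kontsevich class of the left-invariant product that $F$ defines on $G$.*

Thus one computation on the group determines the class for every action. The classification of twists by formal r-matrices is known [14, 15]. The new statement is (a).

The proof rests on Willwacher's extension of Kontsevich's morphism to homotopy Gerstenhaber algebras [16]. It also uses the fact that $\Lambda\mathfrak g$ is the Gerstenhaber algebra freely generated by $\mathfrak g$. The Harrison homology argument that exploits this is in the style of Tamarkin [17]; see also [18] for the corresponding universal property.

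Section 2 fixes notation and states the results we quote. Section 3 proves the theorem and applies it to string products. Section 4 gives consequences relevant to gauge theory.

## 2 Hopf Algebras and Formality

Functions and vector fields take values in $k$, and $\hbar$ is a formal parameter. We identify $x\wedge y$ with $x\otimes y-y\otimes x$.

### 2.1 Formal Definitions

Let $U=U(\mathfrak g)$ and $U^+=\ker\epsilon$. A *twist* is an element $F\in 1\otimes1+\hbar(U^+\otimes U^+)[[\hbar]]$ satisfying

$$(\Delta\otimes{\rm id})(F)\,F_{12}=({\rm id}\otimes\Delta)(F)\,F_{23}. \tag{2.1}$$

It is *equivalent* to $\Delta(u)F(u^{-1}\otimes u^{-1})$ for every $u\in1+\hbar U^+[[\hbar]]$. An action $\rho$ turns it into the associative product

$$f*_Fg=m\big((\rho\otimes\rho)(F)(f\otimes g)\big), \tag{2.2}$$

where $m$ is pointwise multiplication. If $R=1\otimes1+O(\hbar)$ is an R-matrix of $U[[\hbar]]$, then $F=R_{21}$ is a twist, since (2.1) becomes the Yang–Baxter equation. In this case (2.2) is the product (1.1).

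A *formal r-matrix* is an element $r\in\hbar\Lambda^2\mathfrak g[[\hbar]]$ with vanishing Schouten bracket $[r,r]$. Two are equivalent if they are related by $\exp(\hbar\,{\rm ad}\,\mathfrak g[[\hbar]])$.

These objects are the Maurer–Cartan (MC) elements of

$$\Lambda=\bigoplus_{n\ge1}\Lambda^n\mathfrak g,\qquad C=\bigoplus_{n\ge1}(U^+)^{\otimes n},$$

with a twist represented by $F-1\otimes1$. In both cases equivalence is gauge equivalence.

Here $\Lambda$ is a nonunital Gerstenhaber algebra. The cobar complex $C$ is a brace algebra. Its cup product is $\otimes$, and $x\{y_1,\dots,y_l\}$ is the signed sum of all ways of expanding $l$ legs of $x$ by iterated coproducts and multiplying them on the right by $y_1,\dots,y_l$ [19, §8]. The cohomology of $C$ is $\Lambda$, generated under the cup product by $\mathfrak g\subset U^+$ [20].

We also need homotopy Gerstenhaber, or ${\rm Ger}_\infty$, algebras. Their operations $l^{p_1,\dots,p_n}$ take $n$ blocks of arguments, of lengths $p_1,\dots,p_n$. The operations whose blocks all have length one form an $L_\infty$-structure.

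The bar construction of a Gerstenhaber algebra $A$ is

$${\rm Bar}\,A=S^+\big({\rm Lie}^c(A[1])[1]\big),\qquad d=d_{\rm Harr}+d_{\rm CE},$$

where $d_{\rm Harr}$ uses the product once and $d_{\rm CE}$ uses the bracket once. The ${\rm Ger}_\infty$-morphisms from $A$ to a ${\rm Ger}_\infty$-algebra $E$ are the MC elements of the convolution $L_\infty$-algebra ${\rm Hom}({\rm Bar}\,A,E[2])$ [21]. Its brackets combine the cooperations of ${\rm Bar}\,A$ with the operations of $E$.

The $L_\infty$-part of a morphism is its restriction to $S^+(A[2])$. A *homotopy* is an MC element with coefficients in polynomial forms on an interval. An $L_\infty$-morphism $\Phi$ acts on MC elements by $\Phi_*(r)=\sum_{n\geq1}\Phi_n(r,\dots,r)/n!$.

### 2.2 Functions and Derivatives

Let $T(M)$ be the Gerstenhaber algebra of polyvector fields. Let $D(M)$ be the brace algebra of polydifferential operators that vanish on constants in each argument. An action induces a Gerstenhaber morphism $\rho:\Lambda\to T(M)$ and a brace morphism $\rho:C\to D(M)$.

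Write $T_0,D_0$ for the analogous algebras on $k[[y^1,\dots,y^d]]$, and $W\subset T_0$ for the formal vector fields. We quote three results.

**(K)** *Kontsevich [6].* There is a $GL_d$-equivariant $L_\infty$-quasi-isomorphism $K:T_0\to D_0$ whose linear term is the Hochschild–Kostant–Rosenberg map. For $n\ge2$, $K_n$ vanishes if all its arguments are vector fields, or if one argument is a linear or constant vector field. For a constant bivector $\hbar\theta$ it gives the Moyal product $m\circ e^{\hbar\theta/2}$.

**(W)** *Willwacher [16, Theorem 2 and its proof].* There is a morphism from the operad ${\rm Ger}_\infty$ to the brace operad, which restricts to the usual Lie bracket and induces the usual Gerstenhaber structure on cohomology, with the following property. For the resulting structure on $D_0$, the morphism $K$ is the $L_\infty$-part of a ${\rm Ger}_\infty$-morphism $T_0\to D_0$. Its components are sums of operators attached to graphs, and so are polydifferential and $GL_d$-equivariant.

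We fix this operad morphism. Every brace algebra is then a ${\rm Ger}_\infty$-algebra, and every brace morphism is a strict ${\rm Ger}_\infty$-morphism.

**(D)** *Dolgushev [22].* A torsion-free connection on a $d$-manifold $M$ determines a flat Fedosov connection on the bundles with fibres $T_0$ and $D_0$. Let $\mathcal T_M$ and $\mathcal D_M$ be their de Rham complexes. Taylor expansion gives quasi-isomorphisms

$$\tau:T(M)\to\mathcal T_M,\qquad \tau:D(M)\to\mathcal D_M.$$

They are characterized by $\tau(\Phi)(\tau f_1,\dots,\tau f_n)=\tau(\Phi(f_1,\dots,f_n))$. Hence they preserve the Gerstenhaber and brace operations, respectively, and agree on vector fields.

In a frame, the Fedosov connection is $d+[\omega,\cdot]$ for a $W$-valued 1-form $\omega$. The maps

$$K^\omega_n(\gamma_1,\dots,\gamma_n)=\sum_{j\ge0}\frac1{j!}K_{n+j}(\underbrace{\omega,\dots,\omega}_{j},\gamma_1,\dots,\gamma_n) \tag{2.3}$$

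are independent of the frame and define an $L_\infty$-quasi-isomorphism $\mathcal T_M\to\mathcal D_M$.

A \*-product $m+\beta$ has *Kontsevich class* $\pi\in\hbar T^2(M)[[\hbar]]$ if

$$\tau(\beta)\ \text{ is gauge equivalent to }\ K^\omega_*(\tau\pi)\ \text{ in }\mathcal D_M. \tag{2.4}$$

This is a bijection between equivalence classes of \*-products and formal Poisson structures modulo formal diffeomorphisms. It does not depend on the connection [23]. "Kontsevich's product for $\pi$" means any product of class $\pi$.

On a Lie group $G$ one may take a left-invariant connection and replace every complex by its left-invariant part. The same definition then gives the *invariant Kontsevich class*, a bijection between classes of twists and classes of formal r-matrices [22, 11].

## 3 The \*-Product

We first attach an r-matrix to a twist without reference to a manifold. We then compare $*_F$ with Kontsevich's product, and finally specialize to string theory.

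### 3.1 The Formal r-Matrix of a Twist

**Lemma 1.** *For every ${\rm Ger}_\infty$-algebra $E$, restriction to $\mathfrak g$ is a bijection from homotopy classes of ${\rm Ger}_\infty$-morphisms $\Lambda\to E$ to homotopy classes of $L_\infty$-morphisms $\mathfrak g\to E[1]$.*

*Proof.* The Chevalley–Eilenberg coalgebra $X=S^+(\mathfrak g[1])$ is a dg subcoalgebra of ${\rm Bar}\,\Lambda$ on which the Lie cobracket vanishes. Only the $L_\infty$-operations of $E$ therefore enter the brackets of ${\rm Hom}(X,E[2])$. Its MC elements are the $L_\infty$-morphisms $\mathfrak g\to E[1]$, and restriction is a strict $L_\infty$-map

$${\rm Hom}({\rm Bar}\,\Lambda,E[2])\longrightarrow{\rm Hom}(X,E[2]). \tag{3.1}$$

Grade ${\rm Bar}\,\Lambda$ by *weight*, the total number of factors from $\mathfrak g$. The cooperations and $d_{\rm Harr}$ preserve weight, while $d_{\rm CE}$ lowers it by one. Filter both sides of (3.1) by letting $\mathcal F^N$ consist of the maps that vanish in weights below $N$. These filtrations are complete, begin with $\mathcal F^1$, and are compatible with all brackets. On the associated graded, $d_{\rm CE}$ disappears.

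As a graded commutative algebra, $\Lambda=S^+(\mathfrak g[-1])$ is free. In characteristic zero its Harrison homology is its space of generators, and $S^+$ preserves quasi-isomorphisms. Hence

$$(X,0)\longrightarrow({\rm Bar}\,\Lambda,d_{\rm Harr})$$

is a quasi-isomorphism in each weight. So (3.1) is a quasi-isomorphism on each graded piece and, by completeness, on each $\mathcal F^N$.

By the theorem of Dolgushev and Rogers [24], a morphism of complete filtered $L_\infty$-algebras with this property induces a bijection on homotopy classes of MC elements. ∎

We will use the lemma in the following form. Suppose that $E$ is a brace algebra and that $\Phi,\Psi:\Lambda\to E$ are ${\rm Ger}_\infty$-morphisms with homotopic restrictions to $\mathfrak g$. Then, for every formal r-matrix $r$,

$$\Phi_*(r)\ \text{ and }\ \Psi_*(r)\ \text{ are gauge equivalent in }E. \tag{3.2}$$

Indeed, the lemma gives a homotopy between $\Phi$ and $\Psi$. Restrict it to $S^+(\Lambda[2])$ and evaluate it on $e^r-1$. Only finitely many weights occur at each order in $\hbar$, so we obtain a polynomial path of MC elements at each order. In a dg Lie algebra such a path integrates to a gauge transformation.

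Now apply Lemma 1 to the inclusion $\mathfrak g\to C[1]$. It gives a ${\rm Ger}_\infty$-morphism

$$V:\Lambda\to C,$$

unique up to homotopy, whose restriction to $\mathfrak g$ is homotopic to the inclusion. On cohomology, $V$ is multiplicative and is the identity on $\mathfrak g$. It is therefore a quasi-isomorphism, and $V_*$ is a bijection on gauge classes [6]. Define $r_F$ by

$$F\ \sim\ 1\otimes1+V_*(r_F). \tag{3.3}$$

For a homomorphism $\varphi:\mathfrak g\to\mathfrak g'$, the morphisms $\varphi\circ V$ and $V'\circ\varphi$ have homotopic restrictions to $\mathfrak g$. By (3.2), $r_{\varphi(F)}\sim\varphi(r_F)$, which is the naturality asserted in the theorem.

### 3.2 Comparison with Kontsevich's Product

The next two lemmas pass from the local statement (W) to an arbitrary manifold. The first follows the twisting method of Calaque and Van den Bergh [19].

**Lemma 2.** *Let $P$ be a manifold, and let $\omega\in\Omega^1(P)\hat\otimes W$ satisfy $d\omega+\frac12[\omega,\omega]=0$. Give $\Omega(P)\hat\otimes T_0$ and $\Omega(P)\hat\otimes D_0$ their fibrewise Gerstenhaber and brace operations, and add $d+[\omega,\cdot]$ to their differentials. Then:*

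1. *$K^\omega$ is the $L_\infty$-part of a ${\rm Ger}_\infty$-morphism $\mathbf K^\omega$ between them.*
2. *$\mathbf K^\omega$ commutes with every group that acts on $P$, acts linearly on $y$, and fixes $\omega$.*
3. *On $\Omega(P)\hat\otimes W$, the map $K_1^\omega$ is the inclusion and all higher $K^\omega_n$ vanish.*

*Proof.* Extend the morphism of (W) linearly over $\Omega(P)$, which is possible because it is polydifferential. A ${\rm Ger}_\infty$-morphism can be twisted by an MC element of its source, by inserting that element in additional blocks of length one [19, §6.2]. The sums are finite here because $\omega$ is a 1-form. The $L_\infty$-part of the twisted morphism is (2.3), and $K_*(\omega)=\omega$ by (K).

We must check that twisting changes only the differentials. This is clear for the source, whose structure is strict.

For the target, an operation $l^{p_1,\dots,p_n}$ with $N$ inputs has degree $3-n-N$, whereas brace operations with $N$ inputs have degree at least $1-N$. Thus all operations with $n\ge3$ blocks vanish. In such an algebra, $l^{1,q}(v,\cdot)=0$ for $q>1$ whenever $v$ lies in a perfect Lie subalgebra that acts by derivations of the operations [19, Proposition 5.5].

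The algebra $W$ acts by derivations of all brace operations on $D_0$. It is perfect because $[\partial/\partial y^1,W]=W$. So the only operation that survives the insertion of $\omega$ is the bracket, which proves (1).

Part (2) follows from the equivariance in (W). Part (3) follows from (2.3) and (K), since all arguments, including $\omega$, are vector fields. ∎

Choose a Riemannian metric on $M$, use its Levi-Civita connection in (D), and let $P$ be the orthonormal frame bundle. Then $\omega$ is globally defined on $P$ and is $O(d)$-invariant. Put

$$\mathcal D_P=(\Omega(P)\hat\otimes D_0)^{O(d)},$$

with total differential $Q$. For $a\in\mathfrak{so}(d)$, let $\iota_a$ be contraction with the corresponding vertical vector field. The operator $L_a=Q\iota_a+\iota_aQ$ generates the action of $a$ on $\Omega(P)\hat\otimes D_0$, so it vanishes on $\mathcal D_P$. The subalgebra $\mathcal D_M\subset\mathcal D_P$ consists of the *basic* elements, those killed by every $\iota_a$.

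We know only that $\mathbf K^\omega$ preserves invariant elements, not that it preserves basic ones. The following lemma shows that this is enough.

**Lemma 3.** *If $d\ne2$, every gauge equivalence in $\mathcal D_P$ between MC elements of $\hbar\mathcal D_M[[\hbar]]$ is a gauge equivalence in $\mathcal D_M$.*

*Proof.* A gauge parameter $u$ has total degree one, counting form degree plus number of arguments. Hence $\iota_b\iota_au=0$. Using $L_au=0$ and $[L_b,\iota_a]=\iota_{[b,a]}$, we find

$$\iota_b\iota_aQu=-\iota_bQ\iota_au=-L_b\iota_au=-\iota_{[b,a]}u.$$

For $d\ne2$ the algebra $\mathfrak{so}(d)$ is perfect. Thus $u$ is basic whenever $Qu$ is.

Now let $u=\sum_{j\ge1}\hbar^ju_j$ relate two basic MC elements. The coefficient of $\hbar^j$ in the gauge equation expresses $Qu_j$ through those two elements and $u_1,\dots,u_{j-1}$, using only $Q$ and brackets. By induction every $u_j$ is basic. ∎

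*Proof of the theorem.* Suppose first that $d\ne2$. There are two ${\rm Ger}_\infty$-morphisms from $\Lambda$ to $\mathcal D_P$:

$$\Phi=\mathbf K^\omega\circ\tau\circ\rho,\qquad \Psi=\tau\circ\rho\circ V. \tag{3.4}$$

By Lemma 2(3), the restriction of $\Phi$ to $\mathfrak g$ is the strict map $x\mapsto\tau\rho(x)$. By the definition of $V$, the restriction of $\Psi$ is homotopic to the same map. Therefore (3.2) and (3.3) give

$$K^\omega_*\big(\tau\rho(r_F)\big)\ \sim\ \tau\rho\big(V_*(r_F)\big)\ \sim\ \tau\rho(F-1\otimes1) \tag{3.5}$$

in $\mathcal D_P$. Both ends are basic, the left one by (D). By Lemma 3 they are equivalent in $\mathcal D_M$. This is condition (2.4) for $*_F$ and $\rho(r_F)$, which proves (a).

If $d=2$, pass to $M\times\mathbb R$ with the product metric, and let $\mathfrak g$ act on the first factor. The Fedosov form acquires the term $-dt\,\partial/\partial y^3$. This is a constant vector field in $y$, so by (K) it does not contribute to (2.3). A product $*$ of class $\rho(r_F)$ on $M$, extended with $t$ as a parameter, therefore has class $\rho(r_F)$ on $M\times\mathbb R$.

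By the case already proved, there is an equivalence $S$ between the extensions of $*$ and $*_F$. Pullback along the projection ${\rm pr}:M\times\mathbb R\to M$ and restriction to $t=0$ are algebra homomorphisms for both products. Hence $f\mapsto S(f\circ{\rm pr})|_{t=0}$ is an equivalence on $M$. This completes (a).

For (b), let $\mathfrak g$ act on $G$ by left-invariant vector fields. Choose a left-invariant torsion-free connection and a left-invariant frame. Lemma 2 applies with $P=G$, and both morphisms (3.4) take values in the left-invariant part of $\mathcal D_G$. Thus (3.5) holds there, which says that the invariant class of $F$ is $r_F$. ∎

### 3.3 Noncommutative String Theory

We begin with the direct extension of the Moyal case.

**Corollary 1.** *Let $X_1,\dots,X_n$ be commuting vector fields on $M$, and let $\theta^{ab}$ be a constant antisymmetric matrix. Kontsevich's product for $\hbar\theta^{ab}X_a\otimes X_b$ is equivalent to the R-matrix product $m\circ R_{21}$, where*

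$$R=\exp\Big(-\frac\hbar2\theta^{ab}X_a\otimes X_b\Big).$$

*Proof.* On $G=\mathbb R^n$ with its flat connection, $\omega$ is constant, so $K^\omega=K$. By (K), the twist $e^{\hbar\theta/2}$ has invariant class $\hbar\theta$. Apply (b) and then (a). ∎

Watts's formula is the case $X_a=\partial_a$, with $\hbar$ replaced by $i\hbar$. In Corollary 1 the fields may vanish or become dependent.

For example, take $X_a=x_a\partial_a$ on $\mathbb R^n$. Kontsevich's product for $\{x_a,x_b\}=\hbar\theta^{ab}x_ax_b$ is then equivalent to one in which

$$x_a*x_b=e^{\hbar\theta^{ab}}\,x_b*x_a.$$

This is the smooth counterpart, valid across the coordinate hyperplanes, of the result of [13].

Now let $r\in\Lambda^2\mathfrak g$ be a real solution of the classical Yang–Baxter equation. Its support is a finite-dimensional subalgebra on which $r^{-1}$ is a symplectic cocycle. Drinfeld [4] constructed a twist $F_r$ from the Poincaré–Birkhoff–Witt product on the dual of the corresponding central extension. Its invariant Kontsevich class is $\hbar r$ [11, §2]. Together with naturality, the theorem gives the following.

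**Corollary 2.** *For every action $\rho$ on every manifold, $*_{F_r}$ is equivalent to Kontsevich's product for $\hbar\rho(r)$.*

We can also identify (1.1) itself when the Hopf algebra is nonabelian and triangular. Let $\mathfrak g={\rm Lie}(G)$ and $F=F_r$. Equip $U[[\hbar]]$ with the coproduct $F^{-1}\Delta F$ and the R-matrix $R=F_{21}^{-1}F$. The dually paired product on $C^\infty(G)[[\hbar]]$ is

$$f\bullet g=m\big(F\triangleright(f\otimes g)\triangleleft F^{-1}\big),$$

where $\triangleright$ and $\triangleleft$ are the actions by left- and right-invariant operators. The multiplication in (1.1) is now $\bullet$.

**Corollary 3.** *For this triangular Hopf algebra, the product (1.1) is equivalent to Kontsevich's product on $G$ for $-\hbar(r^L+r^R)$, where $r^L$ and $r^R$ are the left- and right-invariant extensions of $r$.*

*Proof.* Since $FR_{21}=F_{21}$, the product (1.1) equals

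$$m\big(F_{21}\triangleright(f\otimes g)\triangleleft F^{-1}\big).$$

This is a twist product for the action $(x,x')\mapsto x^L-x'^R$ of $\mathfrak g\oplus\mathfrak g$. The twist is $F_{21}$ on the first summand and $(S\otimes S)(F^{-1})$ on the second, where $S$ is the antipode. The standard identity [25, §2.3]

$$(S\otimes S)(F^{-1})=\Delta(u)F_{21}(u^{-1}\otimes u^{-1}),\qquad u=m(S\otimes{\rm id})(F),$$

shows that the second twist is equivalent to $F_{21}$.

The Poincaré–Birkhoff–Witt product is reversed by $\hbar\mapsto-\hbar$, and on a direct sum it is the tensor product. The combined twist is therefore equivalent to $F_{r\oplus r}$ with $\hbar$ replaced by $-\hbar$. The correspondence (3.3) commutes with this substitution, so Corollary 2 gives the stated class. ∎

For abelian $\mathfrak g$ and $r=-\theta/2$, the class is $\hbar\theta$, as in [2].

## 4 Noncommutative Gauge Theories

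A noncommutative gauge theory requires a function algebra and a cyclic integral. The theorem reduces questions about both to Poisson geometry.

### 4.1 Algebraic Structure

Bieliavsky, Esposito, Waldmann and Weber [26] asked which \*-products are induced by twists, and found obstructions in the first-order Poisson bracket. The theorem gives a criterion to all orders.

**Corollary 4.** *A \*-product on $M$ is equivalent to one induced by a twist of an enveloping algebra if and only if its Kontsevich class is represented by the image of a formal r-matrix of the Lie algebra ${\rm Vect}(M)$.*

*Two twist products, possibly from different Lie algebras, are equivalent if and only if $\rho(r_F)$ and $\rho'(r_{F'})$ are related by a formal diffeomorphism.*

Here exterior powers of ${\rm Vect}(M)$ are taken over $k$, not over functions.

*Proof.* If $*$ is equivalent to $*_F$, push $r_F$ forward to ${\rm Vect}(M)$ and apply (a). Conversely, a formal r-matrix of ${\rm Vect}(M)$ equals $r_F$ for some twist $F$, and (a) identifies the class of $*_F$. The last statement follows from (a) and the bijection (2.4). ∎

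In particular, the algebra defined by Drinfeld's twist depends, up to equivalence, only on the bivector $\rho(r)$. It does not depend on the Lie algebra, r-matrix or action used to present that bivector.

### 4.2 Traces

In [2], cyclicity of the integral was obtained from an additional assumption on $R$. Later treatments also impose conditions on the twist or its r-matrix; see [27] and the references there. If the integral is allowed quantum corrections, the exact condition involves only the Poisson structure.

**Corollary 5.** *Let $\mu$ be a smooth positive density on $M$. The algebra $(C_c^\infty(M)[[\hbar]],*_{F_r})$ has a trace of the form $f\mapsto\int f\mu+O(\hbar)$ if and only if ${\rm div}_\mu\,\rho(r)=0$.*

*Proof.* The divergence condition says that $\int\{f,g\}\mu=0$ for all compactly supported $f$ and $g$. It is necessary, because this is the first-order part of the trace identity.

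For sufficiency we use Dolgushev's formality theorem for chains [28]. It identifies the traces of a product of class $\pi$ with the continuous $k[[\hbar]]$-linear functionals that vanish on $\pi$-brackets, and this identification is the identity modulo $\hbar$. By Corollary 2 we may take $\pi=\hbar\rho(r)$, with no higher terms. Then $f\mapsto\int f\mu$ is such a functional. ∎

The density need not be invariant under $\mathfrak g$, and the support of $r$ need not be unimodular.

## 5 Conclusions

The agreement between the open-string product and a Hopf-algebraic product, found in [2] for constant bivectors, holds for every Poisson structure induced by a triangular r-matrix. More generally, the Kontsevich class of every twist product is the image of the formal r-matrix of its twist.

These results concern formal power series and hold up to equivalence, and the proof does not give the equivalence in closed form. They cover the R-matrices $1\otimes1+O(\hbar)$ of undeformed enveloping algebras, and the triangular Hopf algebras of Corollary 3. They do not cover (1.1) for non-triangular quantum groups with deformed coproduct, where the antisymmetric part of the classical r-matrix need not be an MC element of $\Lambda$.
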